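\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hyper}[3]{\left(\begin{matrix} #1 \\ #2 \end{matrix};q,#3\right)}

\title{A Short Proof of the Transformation Formulas\\ for the Generalized Zwegers $\mu$-Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shibukawa and Tsuchimi deformed Zwegers' $\mu$-function by a parameter $\alpha$ and established its shift, translation and symmetry formulas. Their proofs of the translation formula use either a confluence of Zhang's connection formula or the bilateral transformations of Bailey and Slater. We prove all of these formulas from the definition, for every complex $\alpha$. Clearing the denominator in each term turns the defining series into an everywhere convergent one, which is a theta function of order two in the translation variable. Its values at three points give the translation formula and the symmetry. The only analytic tool is the Fourier expansion of a periodic entire function.
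\end{abstract}

\noindent
\emph{Key words:} Appell--Lerch series; generalized $\mu$-function; theta function; $q$-Hermite--Weber equation.

\noindent
\emph{2020 Mathematics Subject Classification:} 33D15; 39A13; 11F50.

\section{Introduction}

We fix $\tau\in\Cz$ with $\mathrm{Im}(\tau)>0$, and write $q^{c}:=\e^{2\pi\ii c\tau}$ for $c\in\Cz$ and $\Lambda:=\Zz+\Zz\tau$. Our notation for $q$-products, theta functions and the one convergent $q$-hypergeometric series that we need is
\begin{gather*}
(t)_\infty:=\prod_{j=0}^{\infty}(1-tq^{j}),\qquad
(t)_n:=\prod_{j=0}^{n-1}(1-tq^{j}),\qquad
(t_1,\dots,t_r)_\infty:=(t_1)_\infty\cdots(t_r)_\infty,\\
\vartheta(w)=\vartheta_{11}(w):=-\ii q^{\frac18}\e^{-\pi\ii w}\big(q,\e^{2\pi\ii w},q\e^{-2\pi\ii w}\big)_\infty,\qquad
\theta_q(t):=(q,-t,-q/t)_\infty,\\
{}_1\phi_1\hyper{b}{0}{t}:=\sum_{n=0}^{\infty}\frac{(b)_n}{(q)_n}(-1)^nq^{\frac{n(n-1)}{2}}t^n .
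\end{gather*}
The product shows that $\vartheta$ vanishes exactly on $\Lambda$ and that
\begin{equation}\label{eq:theta}
\vartheta(-w)=\vartheta(w+1)=-\vartheta(w),\qquad
\vartheta(w+\tau)=-q^{-\frac12}\e^{-2\pi\ii w}\vartheta(w).
\end{equation}
For complex variables $u$, $v$, $\alpha$ we always put
\[
x:=\e^{2\pi\ii u},\qquad y:=\e^{2\pi\ii v},\qquad a:=q^{\alpha},\qquad s:=\e^{\pi\ii(u-v)},\qquad \sigma:=u+v-\alpha\tau,
\]
and $s^{c}$ stands for $\e^{\pi\ii c(u-v)}$.

Zwegers \cite{Zw} based his treatment of Ramanujan's mock theta functions on the function
\[
\mu(u,v):=\frac{\e^{\pi\ii u}}{\vartheta(v)}\sum_{n\in\Zz}\frac{(-1)^ny^nq^{\frac{n(n+1)}{2}}}{1-xq^n}.
\]
It is symmetric in $u$ and $v$, and it changes by a quotient of theta functions when $u$ and $v$ are translated together. Neither property is visible in the series. Shibukawa and Tsuchimi found that both survive in the following deformation, whose case $\alpha=1$ is $\mu(u,v)$.

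\begin{dfn}[{\cite[Definition~1.1]{ST1}}]\label{def:mu}
For $u-\alpha\tau,\,v\notin\Lambda$, the generalized $\mu$-function is
\[
\mu(u,v;\alpha):=\frac{s^{\alpha}}{\vartheta(v)}\sum_{n\in\Zz}c_n(v)\frac{(xq^{n+1})_\infty}{(xq^{n+1}/a)_\infty},
\qquad
c_n(w):=(-1)^n\e^{2\pi\ii(n+\frac12)w}q^{\frac{n(n+1)}{2}}.
\]
\end{dfn}

The definition comes from the $q$-Hermite--Weber equation, which has a formal solution $X^{\alpha/2}\widetilde f_0(X)$, and from the $q$-Borel and $q$-Laplace transformations. Here
\begin{gather*}
\widetilde f_0(X):=\sum_{n\ge0}\frac{(a)_n}{(q)_n}q^{-\frac{n(n-1)}{2}}\left(-\frac{X}{a}\right)^n,\\
\mathcal B^{+}\Big(\sum_{n\ge 0} A_nX^n\Big)(\xi):=\sum_{n\ge 0} A_nq^{\frac{n(n-1)}{2}}\xi^n,\qquad
\mathcal L^{+}(f)(X,\lambda):=\sum_{n\in\Zz}\frac{f(\lambda q^n)}{\theta_q(\lambda q^n/X)},
\end{gather*}
and $\mathcal L^+$ is applied to the meromorphic continuation of the Borel transform.

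\begin{thm}[{\cite[Theorem~1.2]{ST1}}]\label{thm:Borel}
For $u-\alpha\tau,\,v\notin\Lambda$,
\[
s^{\alpha}\,\mathcal L^{+}\circ\mathcal B^{+}\big(\widetilde f_0\big)(x/y,-x)=\ii q^{\frac18}\mu(u,v;\alpha).
\]
\end{thm}

The constant $\ii q^{1/8}$ is missing from the statement in \cite{ST1}, but it is present in the proof given there. Theorem~\ref{thm:Borel} is a rewriting of the definition. The main theorem of \cite{ST1}, and the subject of this paper, is the next one. To state it, let
\[
\Phi(u,v;\alpha):=\frac{\vartheta(u)\vartheta(v-\alpha\tau)}{\vartheta(u-\alpha\tau)\vartheta(v)}s^{2\alpha}.
\]

\begin{thm}[{\cite[Theorem~1.3]{ST1}}]\label{thm:main}
Each of the following formulas holds for all $u,v,z,\alpha\in\Cz$ for which its terms are defined:
\begin{align}
\mu(u+2\tau,v;\alpha)&=(1-s^2q)q^{\frac\alpha2}\mu(u+\tau,v;\alpha)+s^2q\,\mu(u,v;\alpha),\label{eq:HW}\\
\mu(u,v;\alpha)&=\e^{-\pi\ii\alpha}\mu(u+1,v;\alpha)=\e^{\pi\ii\alpha}\mu(u,v+1;\alpha),\label{eq:per}\\
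\mu(u+\tau,v;\alpha)&=-s^2q^{\frac\alpha2}\mu(u,v;\alpha)+sq^{\frac\alpha2}\mu(u,v;\alpha-1),\label{eq:forward}\\
\mu(u-\tau,v;\alpha)&=q^{\frac\alpha2}\mu(u,v;\alpha)-2\ii s^{-1}\sin(\pi\alpha\tau)\mu(u,v;\alpha+1),\label{eq:backward}\\
\mu(u+z,v+z;\alpha)&=\Phi(u+z,v+z;\alpha)\mu(v,u;\alpha)\notag\\
&\quad-\frac{\ii(a)_\infty(q)_\infty^2q^{\frac{1-4\alpha}{8}}\vartheta(z)\vartheta(u+v+z-\alpha\tau)}{\vartheta(u)\vartheta(v-\alpha\tau)\vartheta(u+z-\alpha\tau)\vartheta(v+z)}\notag\\
&\qquad\times s^{\alpha-1}\,{}_1\phi_1\hyper{q/a}{0}{qs^{-2}},\label{eq:transl}\\
\mu(u,v;\alpha)&=\mu(u+\tau,v+\tau;\alpha)\label{eq:tauper}\\
&=\Phi(u,v;\alpha)\mu(v,u;\alpha)\label{eq:sym}\\
&=\Phi(u,v;\alpha)\mu(-u+\alpha\tau,-v+\alpha\tau;\alpha),\label{eq:refl}\\
2\cos\pi(u-v)\,\mu(u,v;\alpha)&=(1-q^{-\alpha})\mu(u,v;\alpha+1)+\mu(u,v;\alpha-1).\label{eq:rec}
\end{align}
\end{thm}

The difficult formulas are the translation \eqref{eq:transl} and the symmetry \eqref{eq:sym}. The proof in \cite{ST1} starts from Zhang's connection formula \cite{Zh} for the $q$-Borel sum of a ${}_2\phi_0$ series. Following an unpublished note of Ohyama, it applies Heine's transformation and passes to a confluent limit. It then eliminates one solution from the resulting connection relations and evaluates an elliptic function by examining its residues.

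Shibukawa and Tsuchimi gave a second proof of \eqref{eq:transl} in \cite{ST2}. There Bailey's transformation \cite{Ba} converts $\mu(u,v;\alpha)$ into a ${}_2\psi_2$ series, which converges for $|a|<1$, and a limit of Slater's transformation \cite{Sl} is applied to that series. The outcome contains a ${}_0\phi_1$ series. It is brought to the form \eqref{eq:transl} by an identity for $q$-Bessel functions and by \eqref{eq:sym}. A multivariable extension, built on iterated $q$-Borel summation, appears in \cite{ST3}. We do not treat that extension or its proof, and our comparison is with \cite{ST1,ST2}.

The proof below needs no connection formula, no transformation or summation of $q$-series, no confluence and no residue. It works for all $\alpha$ at once. Its basis is the series
\begin{equation}\label{eq:N}
N(u,v):=\sum_{n\in\Zz}q^{n(n+1)}\e^{2\pi\ii(n+\frac12)\sigma}\big(xq^{n+1},aq^{-n}/x\big)_\infty ,
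\end{equation}
in which the dependence on $\alpha$ is suppressed.

\begin{thm}\label{thm:N}
The function $N$ is entire in $(u,v,\alpha)$, and for $u-\alpha\tau,\,v\notin\Lambda$,
\begin{equation}\label{eq:muN}
\mu(u,v;\alpha)=\frac{\ii q^{\frac18}(q)_\infty s^{\alpha}}{\vartheta(u-\alpha\tau)\vartheta(v)}N(u,v).
\end{equation}
For all $u,v,z,\alpha\in\Cz$,
\begin{gather}
\vartheta(u)\vartheta(v-\alpha\tau)N(u+z,v+z)\notag\\
\qquad=\vartheta(u+z)\vartheta(v+z-\alpha\tau)N(u,v)-\vartheta(z)\vartheta(z+\sigma)N(0,v-u),\label{eq:interp}\\
N(u,v)=N(v,u).\label{eq:Nsym}
\end{gather}
\end{thm}

The connection formula for the $q$-Hermite--Weber equation is the input to the proof in \cite{ST1}. Here it is a special case of \eqref{eq:interp}. We state it in the form of \cite[Corollary~3.1]{ST1}.

\begin{cor}\label{cor:conn}
If none of $u-\alpha\tau$, $v$, $u-v$, $\alpha\tau$ lies in $\Lambda$, then
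\[
\mu(u,v;\alpha)=\Phi(u,v;\alpha)J(u-v)+J(v-u),
\]
where
\[
J(w):=\frac{(q)_\infty}{(q/a)_\infty}\frac{\e^{\pi\ii(1-\alpha)w}}{\vartheta(w)}\,{}_1\phi_1\hyper{q/a}{0}{q\e^{2\pi\ii w}}.
\]
\end{cor}

The ideas behind our argument have the following sources. For $\alpha=1$, Zwegers \cite[Proposition~1.4]{Zw} proved the translation formula by comparing the poles of elliptic functions. He deduced the symmetry from it and from the reflection $(u,v)\mapsto(-u,-v)$, and we keep that order of deduction. Interpolation in a finite-dimensional space of theta functions is classical. Ito and Sanada \cite{IS} applied it to regularized ${}_r\psi_r$ series to prove Slater's transformations. Bradley-Thrush \cite[Sections~2 and~3]{BT} does the same, and also obtains one of Bailey's transformations from the evenness of theta functions of order two. These are the closest earlier works in method.

What we add is to regularize the defining series of $\mu(u,v;\alpha)$ itself, term by term, without first passing to a ${}_2\psi_2$. The result \eqref{eq:N} converges everywhere, shows the reflection in its summand, and reduces at $u=0$ to exactly the ${}_1\phi_1$ of \eqref{eq:transl}. This is why no auxiliary identity is needed.

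Section~\ref{sec:2} proves Theorem~\ref{thm:N}. Section~\ref{sec:3} proves Theorem~\ref{thm:main}, Theorem~\ref{thm:Borel} and Corollary~\ref{cor:conn}. Section~\ref{sec:4} contains closing remarks.

\section{An entire series and its interpolation formula}\label{sec:2}

We first check convergence. For $m\ge0$,
\[
\big|(tq^{-m})_\infty\big|\le(1+|t|)^m|q|^{-\frac{m(m+1)}{2}}\prod_{j\ge0}\big(1+|t||q|^j\big).
\]
Let $(u,v,\alpha)$ range over a compact set. One of the two products in the $n$th term of \eqref{eq:N} is bounded, and this estimate applies to the other. The term is therefore $O\big(C^{|n|}|q|^{n^2/2}\big)$ for some constant $C$. Hence \eqref{eq:N} converges absolutely and locally uniformly, and $N$ is entire.

\begin{lem}\label{lem:N}
We have
\begin{gather}
N(u+1,v+1)=N(u,v),\qquad N(u+\tau,v+\tau)=q^{-1}\e^{-2\pi\ii\sigma}N(u,v),\label{eq:N1}\\
N(\alpha\tau-u,\alpha\tau-v)=N(u,v),\label{eq:N2}\\
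N(0,w)=(q,a)_\infty\,\e^{\pi\ii(w-\alpha\tau)}\,{}_1\phi_1\hyper{q/a}{0}{q\e^{2\pi\ii w}}.\label{eq:N3}
\end{gather}
\end{lem}

\begin{proof}
The shift $(u,v)\mapsto(u+1,v+1)$ fixes each term of \eqref{eq:N}. The shift $(u,v)\mapsto(u+\tau,v+\tau)$ turns the $n$th term into $q^{-1}\e^{-2\pi\ii\sigma}$ times the $(n+1)$st. The reflection in \eqref{eq:N2} sends $x$ to $a/x$ and $\sigma$ to $-\sigma$, so it exchanges the terms $n$ and $-n-1$. For $x=1$ the terms with $n<0$ vanish, and for $n\ge0$,
\[
\big(q^{n+1},aq^{-n}\big)_\infty=(q,a)_\infty\frac{(q/a)_n}{(q)_n}(-a)^nq^{-\frac{n(n+1)}{2}}.
\]
This gives \eqref{eq:N3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
For every $n\in\Zz$,
\begin{equation}\label{eq:clear}
\vartheta(w)=\ii q^{\frac18}c_n(w)\big(q,\e^{2\pi\ii w}q^{n+1},\e^{-2\pi\ii w}q^{-n}\big)_\infty .
\end{equation}
Indeed, the case $n=-1$ is the definition of $\vartheta$. The right-hand side does not depend on $n$, because $c_{n+1}(w)=-tc_n(w)$ and $(t,q/t)_\infty=-t(qt,1/t)_\infty$ for $t=\e^{2\pi\ii w}q^{n+1}$.

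Multiply the $n$th term of the series in Definition~\ref{def:mu} by \eqref{eq:clear} with $w=u-\alpha\tau$. The denominator $(xq^{n+1}/a)_\infty$ cancels, and what remains is $\ii q^{1/8}(q)_\infty$ times the $n$th term of \eqref{eq:N}. This proves \eqref{eq:muN}, together with the absolute convergence of the defining series.

By continuity it suffices to prove \eqref{eq:interp} and \eqref{eq:Nsym} when $D:=\vartheta(u)\vartheta(v-\alpha\tau)\ne0$. Let $V$ be the space of entire functions $f$ with
\[
f(z+1)=f(z),\qquad f(z+\tau)=q^{-1}\e^{-2\pi\ii(2z+\sigma)}f(z).
\]
For $f(z)=\sum_m b_m\e^{2\pi\ii mz}$ the second condition reads $b_{m+2}=q^{m+1}\e^{2\pi\ii\sigma}b_m$. So $b_0$ and $b_1$ determine $f$, and $\dim V\le2$. By \eqref{eq:N1} and \eqref{eq:theta}, the space $V$ contains
\[
F(z):=N(u+z,v+z),\qquad P(z):=\vartheta(u+z)\vartheta(v+z-\alpha\tau),\qquad Q(z):=\vartheta(z)\vartheta(z+\sigma).
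\]
Their values at three points are as follows, where the last entry for $F$ uses \eqref{eq:N2}:
\[
\begin{array}{c|ccc}
z & 0 & -u & -\sigma\\ \hline
P(z) & D & 0 & D\\
Q(z) & 0 & -D & 0\\
F(z) & N(u,v) & N(0,v-u) & N(v,u)
\end{array}
\]
The first two columns show that $P$ and $Q$ are linearly independent, hence a basis of $V$, and that
\[
DF=N(u,v)P-N(0,v-u)Q .
\]
This is \eqref{eq:interp}. The third column now gives \eqref{eq:Nsym}.
\end{proof}

\section{Proofs of the main results}\label{sec:3}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Periodicity, symmetry and translation.}
Formula \eqref{eq:per} is immediate from Definition~\ref{def:mu}, and \eqref{eq:tauper} follows from \eqref{eq:muN}, \eqref{eq:N1} and \eqref{eq:theta}. By \eqref{eq:muN}, \eqref{eq:Nsym}, \eqref{eq:N2} and the oddness of $\vartheta$,
\begin{equation}\label{eq:swap}
\mu(v,u;\alpha)=\frac{\ii q^{\frac18}(q)_\infty s^{-\alpha}}{\vartheta(u)\vartheta(v-\alpha\tau)}N(u,v)=\mu(\alpha\tau-u,\alpha\tau-v;\alpha).
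\end{equation}
Comparison with \eqref{eq:muN} gives \eqref{eq:sym} and \eqref{eq:refl}. Next multiply \eqref{eq:interp} by
\[
\frac{\ii q^{\frac18}(q)_\infty s^{\alpha}}{\vartheta(u)\vartheta(v-\alpha\tau)\vartheta(u+z-\alpha\tau)\vartheta(v+z)}.
\]
By \eqref{eq:muN}, \eqref{eq:swap} and \eqref{eq:N3} respectively, its three terms become the three terms of \eqref{eq:transl}.

\emph{Shifts and difference equations.}
The function $g_\alpha(t):=(t)_\infty/(t/a)_\infty$ satisfies
\begin{equation}\label{eq:g}
g_{\alpha-1}(t)=(1-t)g_\alpha(qt)=(1-t/a)g_\alpha(t),\qquad
g_\alpha(t/q)=ag_\alpha(t)+(1-a)g_{\alpha+1}(t).
\end{equation}
The first two equalities are clear from the products. After division by $g_{\alpha+1}(t)$, the last one is $1-t/q=a\big(1-t/(aq)\big)+(1-a)$. Put
\[
\langle g\rangle:=\frac{s^{\alpha}}{\vartheta(v)}\sum_{n\in\Zz}c_n(v)g(xq^{n+1}),
\]
and abbreviate $\mu:=\mu(u,v;\alpha)$. Then
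\begin{gather*}
\langle g_\alpha\rangle=\mu,\qquad
\langle g_{\alpha\pm1}\rangle=s^{\mp1}\mu(u,v;\alpha\pm1),\\
\langle g_\alpha(q^{\pm1}t)\rangle=q^{\mp\frac\alpha2}\mu(u\pm\tau,v;\alpha),\qquad
\langle t\,g(qt)\rangle=-s^2\langle g(t)\rangle .
\end{gather*}
The first three are Definition~\ref{def:mu}, and the fourth follows from $xq^{n+1}c_n(v)=-s^2c_{n+1}(v)$. Applying $\langle\,\cdot\,\rangle$ to \eqref{eq:g}, we get
\begin{align}
s\,\mu(u,v;\alpha-1)&=q^{-\frac\alpha2}\mu(u+\tau,v;\alpha)+s^2\mu,\label{eq:A}\\
s\,\mu(u,v;\alpha-1)&=\mu+s^2q^{-\frac\alpha2}\mu(u-\tau,v;\alpha),\label{eq:B}\\
q^{\frac\alpha2}\mu(u-\tau,v;\alpha)&=a\mu+(1-a)s^{-1}\mu(u,v;\alpha+1).\label{eq:C}
\end{align}
Here \eqref{eq:A} is \eqref{eq:forward}. Since $q^{\alpha/2}-q^{-\alpha/2}=2\ii\sin(\pi\alpha\tau)$, \eqref{eq:C} is \eqref{eq:backward}. Substituting \eqref{eq:C} into \eqref{eq:B} and dividing by $s$ gives \eqref{eq:rec}. Finally, equating the right-hand sides of \eqref{eq:A} and \eqref{eq:B} gives
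\[
\mu(u+\tau,v;\alpha)=(1-s^2)q^{\frac\alpha2}\mu+s^2\mu(u-\tau,v;\alpha),
\]
which becomes \eqref{eq:HW} when $u$ is replaced by $u+\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Borel}]
Comparing Taylor coefficients in $(1-t)g_\alpha(qt)=(1-t/a)g_\alpha(t)$, with $g_\alpha(0)=1$, we find $g_\alpha(t)=\sum_{n\ge0}\frac{(a)_n}{(q)_n}(t/a)^n$ near $t=0$. Thus $\mathcal B^+\big(\widetilde f_0\big)(\xi)=g_\alpha(-\xi)$. Formula \eqref{eq:clear} says that $\vartheta(v)=\ii q^{1/8}c_n(v)\theta_q(-yq^{n+1})$. Therefore
\[
s^\alpha\mathcal L^{+}\circ\mathcal B^{+}\big(\widetilde f_0\big)(x/y,-x)
=s^\alpha\sum_{n\in\Zz}\frac{g_\alpha(xq^{n+1})}{\theta_q(-yq^{n+1})}
=\ii q^{\frac18}\mu(u,v;\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conn}]
Replace $(u,v,z)$ by $(u-v,0,v)$ in \eqref{eq:interp} and use \eqref{eq:Nsym}:
\[
\vartheta(u-v)\vartheta(-\alpha\tau)N(u,v)=\vartheta(u)\vartheta(v-\alpha\tau)N(0,u-v)-\vartheta(v)\vartheta(u-\alpha\tau)N(0,v-u).
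\]
Since $\vartheta(-\alpha\tau)=\ii q^{\frac18-\frac\alpha2}(q,a,q/a)_\infty$, formula \eqref{eq:N3} can be written as
\[
\ii q^{\frac18}(q)_\infty N(0,w)=\vartheta(-\alpha\tau)\vartheta(w)\e^{\pi\ii\alpha w}J(w).
\]
Inserting these two identities into \eqref{eq:muN} proves the corollary.
\end{proof}

\section{Remarks for further studies}\label{sec:4}

In \cite{ST1}, the identification of $\mu(u,v;-k)$, $k=0,1,2,\dots$, with the continuous $q$-Hermite polynomials is derived from \eqref{eq:rec}. The proof of \eqref{eq:rec} there passes through the translation formula, whereas ours uses only \eqref{eq:g} and a shift of the summation index. The ${}_2\psi_2$ and ${}_0\psi_2$ expressions of \cite[Theorem~1.4]{ST1} are a separate result, which we have neither used nor reproved.

The proof of \eqref{eq:interp} and \eqref{eq:Nsym} uses very little about the summand of \eqref{eq:N}. Let $W$ be holomorphic on $\Cz\setminus\{0\}$, and suppose that
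\[
\sum_{n\in\Zz}q^{n(n+1)}\e^{2\pi\ii(n+\frac12)\sigma}W(xq^{n+1})
\]
converges absolutely and locally uniformly in $(u,v)$. The same argument shows that this sum satisfies \eqref{eq:interp}. If moreover $W(aq/t)=W(t)$, it is symmetric in $u$ and $v$. The generalized $\mu$-function is the case $W(t)=(t,aq/t)_\infty$, where the zeros of $W$ make the last term of \eqref{eq:interp} a unilateral series. It would be interesting to know which other choices of $W$ give solutions of $q$-difference equations of low order.

\end{document}
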